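\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,framed,hyperref}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\etal}{{\it et al.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OPT}{OPT^{\star}}
\newcommand{\GC}{{\tt $t$-GoodCenters}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newtheorem{fact}{Fact}
\begin{document}

\title{A Short Analysis of $D^2$-Sampling for Constrained $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the {\em list-$k$-means} problem a dataset has a hidden partition into $k$
clusters, and one must output a list of center sets, one of which is nearly
optimal for that partition. Goyal, Jaiswal and Kumar~\cite{gjk19} showed that
non-adaptive $D^2$-sampling with respect to a constant factor $k$-means solution
gives such a list for any $t \leq k$ of the clusters. We derive their theorem,
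for the same algorithm and constants, from one short coupling lemma. The proof
needs no case analysis, no division into near and far points, and no
concentration inequality. We also obtain the following:
\begin{enumerate}
\item {\em Fewer samples}: One batch of $O(t/\veps^2)$ samples can replace the
$2^t$ batches of $O(t^2/\veps^4)$ samples.
\item {\em Streaming algorithm}: Their $4$-pass streaming PTAS has a short
derivation in which the aspect ratio does not appear.
\end{enumerate}
\end{abstract}

\section{Introduction}

To cluster a dataset is to split it into groups of objects that resemble one
another. When the objects are vectors, the usual measure of quality is the
following.
\begin{quote}
\underline{\bf The $k$-means problem}: For a finite $X \subset \R^d$ and an
integer $k \geq 1$, choose a set $C$ of $k$ centers in $\R^d$ that minimises
\[
\Phi(C, X) \equiv \sum_{x \in X} \min_{c \in C} \norm{x - c}^2 .
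\]
\end{quote}
We write $\OPT$ for the minimum. For a set $Y$ of points, $\mu(Y)$ is its centroid
and $\Delta(Y) \equiv \Phi(\mu(Y), Y)$ is its cost with respect to that one center.

Applications often restrict the clusters, for instance by bounding their sizes. A
{\em constrained $k$-means problem} asks for a permitted partition
$X_1, \ldots, X_k$ with the least value of $\sum_i \Delta(X_i)$. A point may then
be served by a center other than its nearest one. Ding and Xu~\cite{dx15} treated
many such problems together by first generating candidate center sets and then
finding the best permitted partition for each candidate. Bhattacharya, Jaiswal and
Kumar~\cite{bjk} made the first step a problem of its own.
\begin{quote}
{\bf List-$k$-means}: A partition $X_1, \ldots, X_k$ of $X$ is fixed but hidden,
and $OPT \equiv \sum_{i=1}^k \Delta(X_i)$. From $X$, $k$ and $\veps$, compute a
list that with good probability contains a set
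$\mathcal{C} = \{c_1, \ldots, c_k\}$ with
\[
\psi(\mathcal{C}, \{X_1, \ldots, X_k\}) \equiv
\min_{\textrm{permutation } \pi} \sum_{i} \Phi(c_{\pi(i)}, X_i)
\leq (1+\veps) \cdot OPT .
\]
\end{quote}
Their solution uses {\em $D^2$-sampling}, which draws a point with probability
proportional to its squared distance from the current centers. It finds the
centers one after another. Goyal, Jaiswal and Kumar~\cite{gjk19} (see
also~\cite{bgjk20}) removed this adaptivity. They sample with respect to a fixed
set $C$ that is {\em $\alpha$-approximate} for the unconstrained problem, which
means $\Phi(C, X) \leq \alpha \cdot \OPT$ with $\alpha \geq 1$. Their algorithm is
given below.

\begin{framed}
\noindent \GC($X, C, \veps, t$)\\
\hspace*{0.2in} {\bf Constants}: $\eta = \frac{2^{16} \alpha t}{\veps^4}$ and
$\tau = \frac{128}{\veps}$, rounded up to integers\\
\hspace*{0.2in} (1) \ Start with an empty list $\LL$\\
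\hspace*{0.2in} (2) \ In each of $2^t$ rounds:\\
\hspace*{0.2in} (3) \hspace*{0.25in} Let $M$ consist of $\eta t$ independent
$D^2$-samples from $X$ w.r.t.\ $C$\\
\hspace*{0.2in} (4) \hspace*{0.25in} Add $t\tau$ copies of every center of $C$ to
the multi-set $M$\\
\hspace*{0.2in} (5) \hspace*{0.25in} For every tuple $(S_1, \ldots, S_t)$ of
disjoint $\tau$-element subsets of $M$:\\
\hspace*{0.2in} (6) \hspace*{0.5in} Append $(\mu(S_1), \ldots, \mu(S_t))$ to $\LL$\\
\hspace*{0.2in} (7) \ Output $\LL$
\end{framed}

If $\alpha = O(1)$ and $|C| = O(k)$, the list has at most
$2^t |M|^{t\tau} = (\frac{k}{\veps})^{O(\frac{t}{\veps})}$ entries. Part~(a) below
is the main theorem of Goyal \etal~\cite[Theorem~1]{gjk19}, on which their
streaming, stability and parallel algorithms rest. Part~(b) is the stronger
statement that our proof gives. Neither part restricts $|C|$, so bi-criteria
solutions are allowed.

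\begin{theorem}\label{thm:main}
Let $0 < \veps \leq \frac12$ and let $C$ be $\alpha$-approximate. Fix a partition
$X_1, \ldots, X_k$ of $X$ and any $t$ of its clusters $X_{j_1}, \ldots, X_{j_t}$.
\begin{enumerate}
\item[(a)] With probability at least $\frac34$, the output of
\GC$(X, C, \veps, t)$ has an entry $\mathcal{C}$ with
\[
\psi(\mathcal{C}, \{X_{j_1}, \ldots, X_{j_t}\}) \leq
\Big(1 + \frac{\veps}{2}\Big) \sum_{i=1}^{t} \Delta(X_{j_i})
+ \frac{\veps}{2}\, OPT \leq (1+\veps)\, OPT .
\]
\item[(b)] Let $0 < \delta < 1$. A single round produces such an entry with
probability at least $1 - \delta$, for any integers
$\tau \geq \frac{4}{\veps\delta}$ and $\eta \geq \frac{4\alpha\tau}{\veps\delta}$.
\end{enumerate}
\end{theorem}
With $\delta = \frac14$, part~(b) needs only $O(\alpha t/\veps^2)$ samples in
total. The theorem is proved in Section~\ref{sec:list}, using only the three
elementary facts of Section~\ref{sec:prelim}.

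\subsection{Comparison with earlier analyses}

Inaba \etal~\cite{inaba} observed that the mean of $O(1/\veps)$ uniform points of
a cluster is a good center for it. The difficulty is that $D^2$-samples are not
uniform, since points close to $C$ are hardly ever drawn.

The proof in~\cite{gjk19}, which follows~\cite{bjk}, distinguishes clusters with a
small share of $\Phi(C, X)$ from those with a large share. A cluster of the first
kind is moved onto $C$ entirely. For the second kind one chooses a radius, moves
the points within that radius onto $C$, and pays for the move with a lower bound
on the cost of the cluster, which has two cases of its own. The samples are then
made uniform on the modified cluster in two stages, using the rejection idea of
Jaiswal, Kumar and Sen~\cite{jks}. A Chernoff bound shows that enough samples
survive, and the $2^t$ rounds amplify a success probability of $(3/4)^t$. This
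takes nine auxiliary lemmas and a corollary. The later treatments that we know of
adapt this argument~\cite{bgjk19,gjk20,j23} or quote its conclusion~\cite{jk23}.

We keep two ideas from these works: comparing with a uniform sample, and letting a
center of $C$ stand in for a point that was not drawn. The rest is replaced by one
observation. Start at a uniform point of the cluster and run a Metropolis
chain~\cite{metropolis,hastings} whose proposals are $m$ of the $D^2$-samples. The
chain is exactly uniform at all times, so there is no mixing to analyse. If it
ever accepts a proposal, it ends at a point that the algorithm has drawn. If not,
we use the nearest center of $C$, and a symmetry argument bounds the expected cost
of doing so by $\Phi(C, X)/(m+1)$. The chain appears only in the analysis.

The chain itself is the standard independence sampler (see Liu~\cite{liu}). Bachem
\etal~\cite{blhk} used it for $k$-means in the opposite direction, to approximate
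$D^2$-samples from uniform proposals. We have not seen it used to analyse
list-$k$-means.

\subsection{Streaming algorithms}

The principal application in~\cite{gjk19} is a streaming PTAS. It takes four
passes with space depending on the aspect ratio of the data, or five passes
without that dependence. Section~\ref{sec:streaming} deduces the following version
from Theorem~\ref{thm:main}. A point or a number occupies one unit of space, and
$n = |X|$.

\begin{theorem}\label{thm:stream}
Let $f(k, \veps) = (\frac{k}{\veps})^{O(\frac{k}{\veps})}$. The classical,
$r$-gather, $r$-capacity, fault tolerant and semi-supervised $k$-means problems
have $4$-pass streaming algorithms that use $O(f(k, \veps) \log n)$ space and are
$(1+\veps)$-approximate with probability at least $\frac34$.
\end{theorem}
The first pass is the same call to the algorithm of Braverman \etal~\cite{brav11}
as in~\cite{gjk19}. The other passes take $O(d \cdot f(k, \veps))$ time per point.

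\section{Preliminaries}\label{sec:prelim}

Datasets may be multi-sets, and copies of a point count as different elements. Let
$c(x)$ be a center of $C$ nearest to $x$, and let $\Lambda = \Phi(C, X)$. The
centroids of the hidden clusters form a $k$-means solution, so $\OPT \leq OPT$ and
\begin{equation}\label{eqn:cost}
\Lambda \leq \alpha \cdot OPT .
\end{equation}

\begin{definition}[$D^2$-sampling]
A $D^2$-sample w.r.t.\ $C$ is a point drawn from the distribution $p$ on $X$ given
by
\begin{equation}\label{eqn:p}
\norm{x - c(x)}^2 = \Lambda \cdot p(x).
\end{equation}
If $\Lambda = 0$, then every distribution satisfies (\ref{eqn:p}) and any one may
be used.
\end{definition}

Let $Y$ be a non-empty finite set of points. The first fact follows by expanding
the square around $\mu(Y)$, and the second is the Cauchy--Schwarz inequality.

\begin{fact}\label{fact:centroid}
For all $c \in \R^d$, $\Phi(c, Y) = \Delta(Y) + |Y| \cdot \norm{c - \mu(Y)}^2$.
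\end{fact}

\begin{fact}\label{fact:cs}
For all $v_1, \ldots, v_s \in \R^d$,
$\norm{v_1 + \cdots + v_s}^2 \leq s \sum_i \norm{v_i}^2$.
\end{fact}

\begin{fact}[\cite{inaba}]\label{fact:var}
If $\bar{y}$ is the mean of $\tau$ independent uniform points of $Y$, then
$|Y| \cdot \E\norm{\bar{y} - \mu(Y)}^2 = \Delta(Y)/\tau$.
\end{fact}
Indeed, $\bar{y} - \mu(Y)$ is the average of $\tau$ independent vectors, each with
mean zero and expected squared length $\Delta(Y)/|Y|$.

\section{Algorithm for the list-$k$-means problem}\label{sec:list}

This section proves Theorem~\ref{thm:main}. The constants of the algorithm meet
the conditions of part~(b) with $\delta = \frac{1}{32}$, so (a) follows from (b).
We therefore study one round, and renumber the clusters so that the chosen ones
are $X_1, \ldots, X_t$. The following lemma says that the algorithm holds a good
substitute $z$ for a uniform point $y$ of any cluster.

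\begin{lemma}\label{lem:couple}
Let $Y \subseteq X$ be non-empty, and let $x_1, \ldots, x_m$ be independent
$D^2$-samples. From these samples and independent coins, one can define random
points $y$ and $z$ such that:
\begin{enumerate}
\item[(i)] $y$ is uniformly distributed on $Y$;
\item[(ii)] $z$ is either a sample $x_i$ that lies in $Y$, or a center of $C$;
\item[(iii)] $|Y| \cdot \E\norm{z - y}^2 \leq \frac{\Lambda}{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_0$ uniformly from $Y$, independently of the samples. For
$i = 1, \ldots, m$, reject $x_i$ if it lies outside $Y$, and otherwise accept it
with probability
\[
\min\Big\{1, \frac{p(y_{i-1})}{p(x_i)}\Big\}.
\]
Put $y_i = x_i$ if $x_i$ is accepted and $y_i = y_{i-1}$ if not. Let $y = y_m$. If
some sample was accepted, then $y$ is the last such sample and we put $z = y$.
Otherwise $y = y_0$ and we put $z = c(y_0)$. This gives (ii).

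For distinct $a, b \in Y$, a step from $a$ leads to $b$ with probability
$\min\{p(a), p(b)\}$. The transition matrix is symmetric, so it preserves the
uniform distribution. This gives (i).

The points $z$ and $y$ can differ only if all samples are rejected. In that event
every $x_i \in Y$ has $p(x_i) > p(y_0)$. Conditioning on $y_0 = a$ and using
(\ref{eqn:p}), we get
\[
|Y| \cdot \E\norm{z - y}^2 \leq \Lambda \sum_{a \in Y} p(a) \cdot
\pr\big[\, p(x_i) > p(a) \textrm{ for all $i$ with } x_i \in Y \,\big].
\]
Imagine one more independent $D^2$-sample $x_0$. Say that one of
$x_0, \ldots, x_m$ {\em wins} if it lies in $Y$ and has a strictly smaller value of
$p$ than all the others that lie in $Y$. The sum above is exactly the probability
that $x_0$ wins. At most one of the $m+1$ samples wins, and all are equally likely
to win. So the sum is at most $\frac{1}{m+1}$, which gives (iii). \qed
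\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Form $\tau$ disjoint blocks of $m = \lfloor \eta t/\tau \rfloor$ samples from
line~(3), so that $m + 1 \geq \eta t/\tau$. For every $j \leq t$ and every block
$b$, apply Lemma~\ref{lem:couple} to $X_j$ and that block, with fresh coins. Call
the resulting points $y_{j,b}$ and $z_{j,b}$, and let
$S_j = \{z_{j,1}, \ldots, z_{j,\tau}\}$.\footnote{An empty cluster costs nothing.
For such a cluster, let $S_j$ be $\tau$ copies of a center of $C$ and omit $j$
from the sums.} Since the clusters are disjoint, (ii) shows that no sample is used
twice. Each center of $C$ is used at most $t\tau$ times. Hence
$(S_1, \ldots, S_t)$ is one of the tuples tried in line~(5).

Let $W_j = \Phi(\mu(S_j), X_j) - \Delta(X_j)$, and let $\bar{y}_j$ be the mean of
$y_{j,1}, \ldots, y_{j,\tau}$. Facts~\ref{fact:centroid} and~\ref{fact:cs} give
\begin{align*}
0 \leq W_j &= |X_j| \cdot \norm{\mu(S_j) - \mu(X_j)}^2 \\
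&\leq 2|X_j| \cdot \norm{\bar{y}_j - \mu(X_j)}^2
+ \frac{2|X_j|}{\tau} \sum_{b=1}^{\tau} \norm{z_{j,b} - y_{j,b}}^2 .
\end{align*}
For fixed $j$ the points $y_{j,b}$ are uniform on $X_j$, and they are independent
because they come from different blocks. Apply Fact~\ref{fact:var} to the first
term and (iii) to the second, and add over $j$:
\[
\E\Big[\sum_{j=1}^{t} W_j\Big]
\leq \frac{2}{\tau} \sum_{j=1}^{t} \Delta(X_j) + \frac{2\tau}{\eta}\, \Lambda
\leq \delta \cdot \frac{\veps}{2} \Big( \sum_{j=1}^{t} \Delta(X_j) + OPT \Big).
\]
The last step uses (\ref{eqn:cost}) and the conditions on $\tau$ and $\eta$. By
Markov's inequality, with probability at least $1 - \delta$,
\begin{equation}\label{eqn:final}
\sum_{j=1}^{t} \Phi(\mu(S_j), X_j) \leq
\Big(1 + \frac{\veps}{2}\Big) \sum_{j=1}^{t} \Delta(X_j) + \frac{\veps}{2}\, OPT .
\end{equation}
The left side is an upper bound on $\psi$ for the entry
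$(\mu(S_1), \ldots, \mu(S_t))$, and the right side is at most $(1+\veps)\, OPT$.
\qed
\end{proof}

\section{Streaming algorithm for constrained $k$-means}\label{sec:streaming}

We now deduce Theorem~\ref{thm:stream}, following the plan of~\cite{gjk19}. We may
assume $\veps \leq \frac12$.

The first pass runs the algorithm of Braverman \etal~\cite{brav11}. It stores
$O(k \log n)$ points and, with high probability, returns an $\alpha$-approximate
set $C$ of $k$ centers with $\alpha = O(1)$. The second pass computes $n$ and
$\Lambda$ and draws the $D^2$-samples by reservoir sampling.\footnote{For each
sample, keep one point. Overwrite it by the arriving point $x$ with probability
$\norm{x - c(x)}^2$ divided by the sum of these values so far, $x$ included.} We
then build $\LL$ with $t = k$. Take the hidden partition to be an optimal
clustering. By (\ref{eqn:final}), with probability at least $\frac{31}{32}$ the
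list contains a {\em good} tuple $(c_1, \ldots, c_k)$, meaning that
$\sum_i \Phi(c_i, X_i) \leq (1+\veps)\, OPT$.

The third pass computes a score for every tuple of $\LL$, and the fourth assigns
the points using the tuple of least score. It suffices to define scores with two
properties: each is at least the objective value of the corresponding output, and
a good tuple scores at most $1 + O(\veps)$ times the optimum. Rescaling $\veps$
then gives the theorem.

\subsection{Classical, fault tolerant and semi-supervised $k$-means clustering}

In these problems each point takes its cheapest option on its own, and the score
is the total paid. For classical $k$-means that option is the nearest center.

In the fault tolerant problem each point pays its squared distances to $l$
distinct centers, so it takes the $l$ nearest. As in~\cite{dx15,gjk19}, view an
optimal solution as a partition of the dataset in which each point is repeated $l$
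times. Repetition changes neither the distribution of a $D^2$-sample nor the
approximation factor of $C$. So Theorem~\ref{thm:main} supplies a good tuple for
that partition.

In the semi-supervised problem each point has a label in $\{1, \ldots, k\}$. For a
given $\lambda \in [0,1]$, the objective is $\lambda \sum_i \Delta(X_i)$ plus
$(1 - \lambda)$ times the number of points whose cluster disagrees with their
label, under the best matching of clusters to labels. We charge $x$ the amount
$\lambda \norm{x - c_i}^2$ for choosing $i$, plus $1 - \lambda$ if $i$ is not its
label. Number the optimal clusters so that the best matching is the identity. A
good tuple then scores at most $1 + \veps$ times the optimum.

\subsection{$r$-gather/capacity $k$-means clustering}

Here every cluster must have at least $r$ points (gather), or at most $r$ points
(capacity). As in~\cite{gjk19}, we merge points with the same rounded distances
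and solve the flow problem of~\cite{dx15}. To avoid the aspect ratio we round
within rings around $C$, a device taken from Chen's coresets~\cite{chen}.

Let $s(x) = 2^h \Lambda/n$, where $h \geq 0$ is the least integer for which this
is at least $\norm{x - c(x)}^2$. Then $h \leq \lceil \log_2 n \rceil$. Also
$s(x) \leq \Lambda/n + 2\norm{x - c(x)}^2$, so $\sum_x s(x) \leq 3\Lambda$. Points
with the same $c(x)$ and $s(x)$ form a {\em ring}, and there are $O(k \log n)$
rings. For a tuple $(c_1, \ldots, c_k)$ of $\LL$, put
\[
g_i(x) = \norm{x - c_i}^2 + \frac{\veps}{\alpha}\, s(x),
\]
and let $w_i(x)$ be $g_i(x)$ rounded up to an integer power of $1 + \veps$ (zero
stays zero). The {\em type} of $x$ is its ring together with
$(w_1(x), \ldots, w_k(x))$.

Two points $x, x'$ of one ring satisfy $\norm{x - x'}^2 \leq 4s(x')$. By
Fact~\ref{fact:cs},
\[
g_i(x) \leq 2\norm{x' - c_i}^2 + 9 s(x') \leq \frac{9\alpha}{\veps}\, g_i(x').
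\]
So $w_i$ takes $O(\veps^{-2})$ values on a ring, and a ring has at most
$(1/\veps)^{O(k)}$ types. The third pass can therefore count the points of each
type, for all tuples, within the stated space and time.

After this pass, an integral minimum cost flow distributes the count of each type
among the $k$ centers, subject to the size bounds and at cost $w_i$ per point sent
to $c_i$. The cost of the flow is the score. The fourth pass sends each point to a
center that still has unused flow from its type. Since
$w_i(x) \geq \norm{x - c_i}^2$, the score is at least the cost of the output. For
a good tuple, the optimal clustering gives a flow of cost at most
\[
(1+\veps) \Big( (1+\veps)\, OPT + \frac{3\veps}{\alpha}\, \Lambda \Big)
\leq (1 + 7\veps)\, OPT .
\]
This proves Theorem~\ref{thm:stream}. \qed

\section{Conclusion and open problems}

The guarantee for \GC\ comes from two symmetries: that of the transition
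probabilities $\min\{p(a), p(b)\}$, and that of $m+1$ independent samples.
Lemma~\ref{lem:couple} uses no geometry. Its proof works for any non-negative cost
of replacing $x$ by $c(x)$, provided that points are sampled in proportion to that
cost. It may therefore also shorten the analyses in~\cite{bgjk19,gjk20}. We leave
open whether $O(t/\veps)$ samples are enough in Theorem~\ref{thm:main} when
$\alpha$ is constant.

\begin{thebibliography}{BGJK20}

\bibitem[BGJK19]{bgjk19}
A.~Bhattacharya, D.~Goyal, R.~Jaiswal, and A.~Kumar.
Streaming PTAS for binary $\ell_0$-low rank approximation.
arXiv:1909.11744, 2019.

\bibitem[BGJK20]{bgjk20}
A.~Bhattacharya, D.~Goyal, R.~Jaiswal, and A.~Kumar.
On sampling based algorithms for $k$-means.
In {\em FSTTCS}, 2020.

\bibitem[BJK18]{bjk}
A.~Bhattacharya, R.~Jaiswal, and A.~Kumar.
Faster algorithms for the constrained $k$-means problem.
{\em Theory of Computing Systems}, 62(1):93--115, 2018.

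\bibitem[BLHK16]{blhk}
O.~Bachem, M.~Lucic, S.~H. Hassani, and A.~Krause.
Approximate $k$-means++ in sublinear time.
In {\em AAAI}, 2016.

\bibitem[BMO+11]{brav11}
V.~Braverman, A.~Meyerson, R.~Ostrovsky, A.~Roytman, M.~Shindler, and B.~Tagiku.
Streaming $k$-means on well-clusterable data.
In {\em SODA}, 2011.

\bibitem[Che09]{chen}
K.~Chen.
On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces
and their applications.
{\em SIAM Journal on Computing}, 39(3):923--947, 2009.

\bibitem[DX15]{dx15}
H.~Ding and J.~Xu.
A unified framework for clustering constrained data without locality property.
In {\em SODA}, 2015.

\bibitem[GJK19]{gjk19}
D.~Goyal, R.~Jaiswal, and A.~Kumar.
Streaming PTAS for constrained $k$-means.
arXiv:1909.07511, 2019.

\bibitem[GJK20]{gjk20}
D.~Goyal, R.~Jaiswal, and A.~Kumar.
FPT approximation for constrained metric $k$-median/means.
In {\em IPEC}, 2020.

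\bibitem[Has70]{hastings}
W.~K. Hastings.
Monte Carlo sampling methods using Markov chains and their applications.
{\em Biometrika}, 57(1):97--109, 1970.

\bibitem[IKI94]{inaba}
M.~Inaba, N.~Katoh, and H.~Imai.
Applications of weighted Voronoi diagrams and randomization to variance-based
$k$-clustering.
In {\em SoCG}, 1994.

\bibitem[Jai23]{j23}
R.~Jaiswal.
A quantum approximation scheme for $k$-means.
arXiv:2308.08167, 2023.

\bibitem[JK23]{jk23}
R.~Jaiswal and A.~Kumar.
Universal weak coreset.
arXiv:2305.16890, 2023.

\bibitem[JKS14]{jks}
R.~Jaiswal, A.~Kumar, and S.~Sen.
A simple $D^2$-sampling based PTAS for $k$-means and other clustering problems.
{\em Algorithmica}, 70(1):22--46, 2014.

\bibitem[Liu96]{liu}
J.~S. Liu.
Metropolized independent sampling with comparisons to rejection sampling and
importance sampling.
{\em Statistics and Computing}, 6:113--119, 1996.

\bibitem[MRR+53]{metropolis}
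N.~Metropolis, A.~W. Rosenbluth, M.~N. Rosenbluth, A.~H. Teller, and E.~Teller.
Equation of state calculations by fast computing machines.
{\em Journal of Chemical Physics}, 21(6):1087--1092, 1953.

\end{thebibliography}

\end{document}
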